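\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{The Loewner-Nirenberg Problem in Arbitrary Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Jiang, and Shen expanded solutions of the Loewner-Nirenberg problem near the vertex of a cone over a Lipschitz spherical domain. We obtain such expansions over arbitrary spherical domains, under a necessary and sufficient condition on the solution, and with the optimal decay of the remainders near the lateral boundary. For Lipschitz domains, the exponent of this decay always exceeds $\max\{2,\frac{n-2}2\}$, and this bound is sharp in every dimension. In dimension three, every complete solution in every cone has an expansion, and the sharp universal exponent is $\frac{1+\sqrt5}2$. In each higher dimension, some complete solutions have no such expansion.
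\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, $n\ge3$. The search for a complete metric $u^{\frac4{n-2}}|dx|^2$ on $\Omega$ with scalar curvature $-n(n-1)$ leads to the problem
\begin{align}
\label{eq}\Delta u&=\frac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\\
\label{bc}u&=\infty\quad\text{on }\partial\Omega.
\end{align}
Loewner and Nirenberg \cite{LN} solved it in bounded smooth domains and found the leading term of $u$ at the boundary. Full expansions at a smooth boundary are due to Mazzeo \cite{M} and to Andersson, Chru\'sciel, and Friedrich \cite{ACF}. For general domains, Labutin \cite{La1,La2} gave Wiener criteria for the existence of blow-up solutions and of complete solutions. Near certain singular boundary points, Han and Shen \cite{HS} approximated $u$ by the solution in the tangent cone.

Let $V$ be the infinite cone over a domain $\Sigma\subsetneq\Sph^{n-1}$. We write $\theta=x/|x|$, and $d$ for the distance in $\Sph^{n-1}$ to $\partial\Sigma$. We are concerned with positive solutions of
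\begin{align}
\label{ceq}\Delta u&=\frac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }V\cap B_1,\\
\label{cbc}u&=\infty\quad\text{on }\partial V\cap B_1.
\end{align}
For an open set $\Omega$, let $u_\Omega$ be the largest nonnegative solution of \eqref{eq}. By scaling, $u_V=|x|^{-\frac{n-2}2}\xi(\theta)$ for some function $\xi$ on $\Sigma$. Extending work of Jiang \cite{J}, Han, Jiang, and Shen \cite[Theorem 1.1]{HJS} proved the following. If $\Sigma$ is Lipschitz, there are exponents $\mu_i\to\infty$ and some $\tau>\frac{n-2}2$ such that every positive solution of \eqref{ceq}-\eqref{cbc} satisfies, for all $m\ge0$,
\begin{equation}\label{HJS}
\Big|\frac u{u_V}-1-\sum_{i=1}^m\sum_{j=0}^{i-1}c_{ij}(\theta)|x|^{\mu_i}(-\ln|x|)^j\Big|\le Cd^\tau|x|^{\mu_{m+1}}(-\ln|x|)^m
\end{equation}
in $V\cap B_{1/2}$, with $c_{ij}=O(d^\tau)$. They obtained $\tau=n$ if $\Sigma$ is $C^{1,\alpha}$ or mean convex, and their proof gives $\tau>1$ for $n=3$. Later, Zhou \cite{Z} constructed solutions with prescribed expansions. Shen and Wang \cite{SW} estimated $\mu_1$ from below and treated the leading term for curved background metrics. These works concern domains that are at least Lipschitz.

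In this paper, we remove the regularity assumption and determine the best decay near $\partial\Sigma$. We call $\Sigma$ {\it admissible} if $\xi(\theta)\to\infty$ as $\theta\to\partial\Sigma$. This holds exactly when \eqref{ceq}-\eqref{cbc} has a positive solution (Lemma \ref{apriori}). In a rough cone, \eqref{cbc} does not fix the rate of blow-up, and we use the condition
\begin{equation}\label{H}
\liminf_{x\to x_0}\frac{u(x)}{u_V(x)}>0\quad\text{for every }x_0\in\partial V\cap B_1,\ x_0\ne0.
\end{equation}
It holds for $U=u_{V\cap B_1}$, since $U\ge u_V$. For $0<r<1$, set
$$\omega_r(\theta)=\frac{U(r\theta)}{u_V(r\theta)}-1.$$

\begin{theorem}\label{main1}
For $n\ge3$, let $V$ be the cone over an arbitrary admissible domain $\Sigma\subsetneq\Sph^{n-1}$. There is a strictly increasing sequence of positive numbers $\mu_i\to\infty$ with the following property, where $k_i=\lfloor\mu_i/\mu_1\rfloor-1\le i-1$. For every positive solution $u$ of \eqref{ceq}-\eqref{cbc} satisfying \eqref{H}, there are $c_{ij}\in C^\infty(\Sigma)$ such that, for any $m\ge0$ and $0<r_1<r<1$,
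\begin{equation}\label{exp}
\Big|\frac u{u_V}-1-\sum_{i=1}^m\sum_{j=0}^{k_i}c_{ij}(\theta)|x|^{\mu_i}(-\ln|x|)^j\Big|\le C\omega_r(\theta)|x|^{\mu_{m+1}}(-\ln|x|)^{k_{m+1}}
\end{equation}
in $V\cap B_{r_1}$, and $|c_{ij}|\le C\omega_r$ for $i\le m$. Moreover, $0<\omega_r\le C\xi^{-1}$. Here $C$ depends only on $n,\Sigma,m,r$, and $r_1$.
\end{theorem}

Condition \eqref{H} is necessary, because \eqref{exp} with $m=0$ implies it. The weights are optimal for every cone. Indeed, if \eqref{exp} holds near the vertex for $u=U$ and $m=0$ with some weight $\omega$ in place of $\omega_r$, then $\omega\ge c\,\omega_r$ for some $r$ and $c>0$, by the definition of $\omega_r$. Thus any boundary decay of this one difference is inherited by all remainders of all solutions satisfying \eqref{H}.

For John domains, which include Lipschitz domains, we identify the weights. Let $\phi_1>0$ be the first Dirichlet eigenfunction on $\Sigma$ of
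\begin{equation}\label{A}
A=-\Delta_\theta+\frac14(n-2)^2+\frac14n(n+2)\xi^{\frac4{n-2}}.
\end{equation}
Its eigenvalue is $\mu_1^2$.

\begin{theorem}\label{main2}
Let $\Sigma$ be an admissible John domain. Then each $\omega_r$ is comparable to $\phi_1/\xi$, and
$$C^{-1}|x|^{\mu_1}\frac{\phi_1}\xi\le\frac U{u_V}-1\le C|x|^{\mu_1}\frac{\phi_1}\xi\quad\text{in }V\cap B_{1/2}.$$
In particular, \eqref{HJS} holds for all solutions satisfying \eqref{H} if and only if $\phi_1\le Cd^\tau\xi$.
\end{theorem}

Next, we find the best exponents that are valid for whole classes of cones.

\begin{theorem}\label{main3}
$\mathrm{(i)}$ Let $n\ge3$ and $\Sigma$ be Lipschitz. Then every positive solution of \eqref{ceq}-\eqref{cbc} satisfies \eqref{H}, and \eqref{HJS} holds with some
\begin{equation}\label{tau}
\tau>\max\Big\{2,\frac{n-2}2\Big\}.
\end{equation}
Conversely, for any $n\ge3$ and any $\tau$ satisfying \eqref{tau}, there is a Lipschitz domain for which \eqref{HJS}, with $u=U$ and $m=0$, fails in every neighborhood of the vertex.

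$\mathrm{(ii)}$ Let $n=3$. Then every domain $\Sigma\subsetneq\Sph^2$ is admissible, with $\xi\ge cd^{-1/2}$, and \eqref{HJS} holds with $\tau=\frac{1+\sqrt5}2$ for all solutions satisfying \eqref{H}. If $V$ is the complement of a line, no larger $\tau$ is possible.
\end{theorem}

One may ask whether \eqref{H} is automatic, at least for geometric solutions. We call a positive solution $u$ of \eqref{ceq} {\it complete} if every curve in $V\cap B_1$ converging to a point of $\partial V\cap B_1$ has infinite length in $u^{\frac4{n-2}}|dx|^2$. The answer depends on the dimension.

\begin{theorem}\label{main4}
$\mathrm{(i)}$ If $\xi\ge cd^{-\frac{n-2}2}$ for some $c>0$, then every complete solution satisfies \eqref{cbc} and \eqref{H}. This applies to every cone when $n=3$.

$\mathrm{(ii)}$ For every $n\ge3$, there are an admissible domain $\Sigma$ and a positive solution $u$ of \eqref{ceq}-\eqref{cbc} with $u\le\frac12u_V$. For $n\ge4$, $u$ can be taken complete.
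\end{theorem}

The operator $A$, the exponents $\mu_i$, and the scheme of successive corrections come from \cite{HJS}. The proofs there rely on $\xi$ being comparable to $d^{-\frac{n-2}2}$, on Hardy's inequality, and on integrability of the nonlinear term. These are not available in general. We work instead with bounded functions in the metric $u_V^{\frac4{n-2}}|dx|^2$. The maximality of $u_V$ yields a maximum principle for this metric that needs no condition on $\partial V$. Such a principle is a form of stochastic completeness; see \cite{PRS}, and \cite{GIM} for its relation with semilinear equations. Theorem \ref{main2} uses the box argument of Bass and Burdzy \cite{BB}; see also \cite{Ai}. For Theorem \ref{main3}, we apply Theorem \ref{main1} to model cones with vertices on $\partial\Sigma$. The number $2$ comes from translating the edge of a half-plane, the mechanism that fixes the dimension of the displacement operator in defect field theory \cite{BGLM}. We do not study the convergence of the expansions.

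Section \ref{s2} contains the maximum principle, and Section \ref{s3} the linear theory. In Section \ref{s4}, we estimate solutions near the lateral boundary. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s5}, Theorem \ref{main3} in Section \ref{s6}, and Theorem \ref{main4} in Section \ref{s7}.

\section{Solutions in Cones}\label{s2}

Throughout the paper,
$$\beta=\frac{n-2}2,\qquad q=\frac{n+2}{n-2},\qquad a=\frac{n(n-2)}4.$$
Then $a(q-1)=n$, and \eqref{eq} reads $\Delta u=au^q$. We write $f\asymp f'$ if $f/f'$ lies between two positive constants.

We recall some standard facts; see \cite{LN,La2}. Exhaust an open set $\Omega$ by bounded smooth open sets $\Omega_j\subset\subset\Omega$. The solutions $u_{\Omega_j}$ of \eqref{eq}-\eqref{bc} in $\Omega_j$ decrease to $u_\Omega$. Every nonnegative subsolution in $\Omega$ is at most $u_\Omega$, and $u_\Omega$ decreases when $\Omega$ is enlarged. The functions
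$$u_{B_R}=\Big(\frac{2R}{R^2-|x|^2}\Big)^\beta,\qquad v_s=\Big(\frac{2s}{|x|^2-s^2}\Big)^\beta$$
solve \eqref{eq} in $B_R$ and outside $\bar B_s$, respectively. Comparison with balls, the Harnack inequality, and the interior gradient estimate give, for any positive solution $u$ in $\Omega$,
\begin{equation}\label{KO}
u\le\Big(\frac2{\operatorname{dist}(x,\partial\Omega)}\Big)^\beta,\qquad|\nabla u|\le\frac{Cu}{\operatorname{dist}(x,\partial\Omega)}.
\end{equation}
A sum of nonnegative supersolutions is a supersolution. Comparison in $\Omega_j\cap\Omega'_j$ therefore gives
\begin{equation}\label{sub}
u_{\Omega\cap\Omega'}\le u_\Omega+u_{\Omega'}\quad\text{in }\Omega\cap\Omega'.
\end{equation}

Suppose $u_\Omega>0$, and set
$$g=u_\Omega^{2/\beta}|dx|^2,\qquad\cP=n-\Delta_g,\qquad N(s)=a\big[(1+s)^q-1-qs\big]\ge0.$$
Since $\Delta_g=u_\Omega^{1-q}(\Delta+2\nabla\ln u_\Omega\cdot\nabla)$, a positive function $z=\varphi u_\Omega=(1+w)u_\Omega$ satisfies
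\begin{equation}\label{conf}
u_\Omega^{-q}(\Delta z-az^q)=\Delta_g\varphi+a\varphi-a\varphi^q=-\cP w-N(w).
\end{equation}

\begin{lemma}\label{MP}
Assume $u_\Omega>0$. Let $D\subset\Omega$ be open and $y,z\in C^2(D)$.

$\mathrm{(i)}$ There is $\epsilon_0=\epsilon_0(n)>0$ such that, if $0\le y\le1$ and $\cP y\le0$, then $(1+\epsilon_0(y+y^2))u_\Omega$ is a subsolution of \eqref{eq} in $D$.

$\mathrm{(ii)}$ If $y$ is bounded above, $\cP y\le0$, and $\limsup y\le0$ at each point of $\partial D\cap\Omega$, then $y\le0$.

$\mathrm{(iii)}$ If $z$ is a positive supersolution, then $\cP[(z/u_\Omega)^{1-q}-1]\le0$. If also $\inf_Dz/u_\Omega>0$, and $\liminf z/u_\Omega\ge1$ at each point of $\partial D\cap\Omega$, then $z\ge u_\Omega$.
\end{lemma}

\begin{proof}
(i) We have $\cP(y^2)=ny^2-2y\Delta_gy-2|\nabla y|_g^2\le-ny^2$. Hence $w=\epsilon_0(y+y^2)$ satisfies $\cP w+N(w)\le-n\epsilon_0y^2+C\epsilon_0^2y^2\le0$ for small $\epsilon_0$.

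(ii) We may assume $y\le1$. Extend $y_+$ by zero to a continuous function on $\Omega$, and set $\tilde u=(1+\epsilon_0(y_++y_+^2))u_\Omega$. The function $\tilde u-u_{\Omega_j}$ tends to $-\infty$ on $\partial\Omega_j$. At a positive maximum, we would have $\tilde u>u_{\Omega_j}\ge u_\Omega$, so $y>0$ nearby. Then (i) gives $\Delta(\tilde u-u_{\Omega_j})>0$ there, which is impossible. Thus $\tilde u\le u_{\Omega_j}$ for all $j$. In the limit, $\tilde u\le u_\Omega$, that is, $y_+=0$.

(iii) With $\varphi=z/u_\Omega$, \eqref{conf} gives
$$\Delta_g\varphi^{1-q}\ge(1-q)\varphi^{-q}\Delta_g\varphi\ge n(\varphi^{1-q}-1).$$
Now apply (ii) to $\varphi^{1-q}-1$.
\end{proof}

From now on, $\cP$ corresponds to $\Omega=V$ unless we say otherwise. If $\Sigma$ is admissible, then $\xi$ is positive and $\inf\xi>0$. We use the coordinate $t=-\ln|x|$, so that $V\cap B_1=(0,\infty)\times\Sigma$.

\begin{lemma}\label{apriori}
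The problem \eqref{ceq}-\eqref{cbc} has a positive solution if and only if $\Sigma$ is admissible. Let $u$ be such a solution satisfying \eqref{H}, and $w=u/u_V-1$. Then $\cP w=-N(w)$ and, for any $\delta>0$,
\begin{equation}\label{w0}
|w|\le Ce^{-\beta t}\xi^{-1},\qquad1+w\ge C^{-1}\quad\text{for }t\ge\delta,
\end{equation}
where $C$ depends only on $n,\Sigma$, and $\delta$.
\end{lemma}

\begin{proof}
By \eqref{sub}, any solution satisfies $u\le U\le u_V+u_{B_1}$. So \eqref{cbc} forces $\Sigma$ to be admissible. Conversely, if $\Sigma$ is admissible, then $u_V$ is a solution.

For the lower bound, we use the barriers of \cite{HJS}. Let $0<s<R<1$, $D=V\cap(B_R\setminus\bar B_s)$, and $z=u+u_{B_R}+v_s$. By \eqref{H} and compactness, $\inf_Dz/u_V>0$. Also $z\to\infty$ on $\partial D\cap V$. Lemma \ref{MP}(iii) gives $z\ge u_V$. Letting $s\to0$ and $R\to1$, we obtain $|u-u_V|\le u_{B_1}$, which proves the first estimate. Consequently, $|w|\le1/2$ outside a compact subset of $[\delta,\infty)\times\Sigma$ independent of $u$. On that subset, the second estimate follows from \eqref{KO} and the Harnack inequality.
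\end{proof}

\section{The Linearized Operator}\label{s3}

Let $\Sigma$ be admissible, and set $\rho=\xi^{-1/\beta}$. Then $\rho$ is bounded and tends to $0$ at $\partial\Sigma$. We have $g=\rho^{-2}(dt^2+d\theta^2)$ and $\Delta_\theta\xi=\beta^2\xi+a\xi^q$. With $A$ as in \eqref{A}, it follows that
\begin{equation}\label{PA}
\cP z=\rho^2\xi^{-1}(A-\partial_{tt})(\xi z),\qquad A\xi=n\rho^{-2}\xi.
\end{equation}
Let $\mathcal H$ be the completion of $C_c^\infty(\Sigma)$ for the form
$$Q(\phi)=\int_\Sigma\big(|\nabla_\theta\phi|^2+(\beta^2+aq\,\xi^{q-1})\phi^2\big)d\theta.$$
Extension by zero embeds $\mathcal H$ in $H^1(\Sph^{n-1})$, hence compactly in $L^2(\Sigma)$. So $A$ has an orthonormal basis of eigenfunctions $\phi_i\in\mathcal H\cap C^\infty(\Sigma)$ with eigenvalues $\gamma_i^2$, where
$$\beta<\gamma_1<\gamma_2\le\gamma_3\le\cdots,\qquad\gamma_i\to\infty,\qquad\phi_1>0.$$

Suppose $v$ is a weak solution of $(A-\partial_{tt})v=F$, with $v$ locally in $L^2(dt;\mathcal H)$ and $v_t$ locally in $L^2(dt;L^2(\Sigma))$. Then
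\begin{equation}\label{DGM}
\sup_{\{t\}\times\Sigma}|v|\le C\big(\|v\|_{L^2((t-1,t+1)\times\Sigma)}+\|F\|_{L^\infty((t-1,t+1)\times\Sigma)}\big).
\end{equation}
This is the De Giorgi-Moser estimate, and it needs no regularity of $\Sigma$. Indeed, the functions $(\pm v-k)_+$, $k\ge0$, multiplied by cutoffs in $t$, are valid test functions. The potential has the favorable sign, and the Sobolev inequality of $\R\times\Sph^{n-1}$ applies after extension by zero. The same estimate holds up to a slice $\{t=T\}$ on which $v=0$.

Applying \eqref{DGM} to $e^{-\mu t}\phi$, we see that a solution $\phi\in\mathcal H$ of $(A-\mu^2)\phi=F$ satisfies $\|\phi\|_\infty\le C(\|\phi\|_2+\|F\|_\infty)$. In particular, the functions $\psi_i=\phi_i/\xi$ are bounded, and $\cP(e^{-\gamma_it}\psi_i)=0$.

A bounded function $f$ need not make $\rho^{-2}\xi f$ square integrable. To get around this, we use the following observation. Since $\rho\to0$ at $\partial\Sigma$, for each $\mu>0$ there is a nonnegative $\chi\in C_c^\infty(\Sigma)$ with
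\begin{equation}\label{chi}
e^{\mu t}(\cP+\chi)e^{-\mu t}=n+\chi-\mu^2\rho^2\ge\frac n2.
\end{equation}
Below, a {\it polynomial} is a polynomial in $t$ whose coefficients are bounded smooth functions on $\Sigma$. Its norm is the largest supremum norm of its coefficients.

\begin{lemma}\label{formal}
Let $\mu>0$ and $f$ be a polynomial of degree at most $k$. There is a polynomial $p$ of degree at most $k+1$ such that $\cP(e^{-\mu t}p)=e^{-\mu t}f$ and $\|p\|\le C\|f\|$, where $C=C(n,\Sigma,\mu,k)$.
\end{lemma}

\begin{proof}
Take $\chi$ as in \eqref{chi}. The operator $\psi\mapsto e^{\mu t}(\cP+\chi)(e^{-\mu t}\psi)$ on $\Sigma$ is elliptic, with zeroth order coefficient at least $n/2$. Solving Dirichlet problems on an exhaustion of $\Sigma$, with constants as barriers, we can solve it for any bounded smooth right-hand side, with a supremum bound. By descending induction on the power of $t$, we find $p'$ of degree at most $k$ with $(\cP+\chi)(e^{-\mu t}p')=e^{-\mu t}f$.

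It remains to solve $\cP(e^{-\mu t}p'')=e^{-\mu t}\chi p'$. For $v=\xi p''$, this reads
$$(A-\mu^2)v+2\mu v_t-v_{tt}=\rho^{-2}\xi\chi p',$$
and the right-hand side has coefficients in $C_c^\infty(\Sigma)$. Split it into its components in $\ker(A-\mu^2)$ and in the orthogonal complement. On the complement, $A-\mu^2$ is invertible, and we use descending induction again. On the kernel, $2\mu\partial_t-\partial_{tt}$ maps polynomials of degree at most $k+1$ onto those of degree at most $k$. All coefficients obtained are bounded, by the remark after \eqref{DGM}. Take $p=p'+p''$.
\end{proof}

\begin{lemma}\label{linear}
Let $\gamma>0$ differ from every $\gamma_i$. Suppose $z\in C^\infty([T,\infty)\times\Sigma)$ satisfies $|z|\le\Lambda$ and $|\cP z|\le\Lambda e^{-\gamma t}$. Then there are constants $b_i$ with $|b_i|\le C\Lambda$ and
$$\Big|z-\sum_{\gamma_i<\gamma}b_ie^{-\gamma_it}\psi_i\Big|\le C\Lambda e^{-\gamma t},$$
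where $C=C(n,\Sigma,\gamma,T)$.
\end{lemma}

\begin{proof}
We may assume $T=0$ and $\Lambda=1$.

{\it Step 1.} Take $\chi$ as in \eqref{chi} for $\mu=\gamma$. On an exhaustion $(0,j)\times\Sigma_j$, solve $(\cP+\chi)z_1=\cP z$ with boundary values $e^{-\gamma t}z$. The functions $\pm Ce^{-\gamma t}$ are barriers. In the limit, we get a solution $z_1$ on $[0,\infty)\times\Sigma$ with $z_1=z$ at $t=0$ and $|z_1|\le Ce^{-\gamma t}$. Then $z_2=z-z_1$ is bounded, vanishes at $t=0$, and satisfies $\cP z_2=\chi z_1$.

{\it Step 2.} Set $F=\rho^{-2}\xi\chi z_1$, so that $|F|\le Ce^{-\gamma t}$. By the Lax-Milgram theorem, $(A-\partial_{tt})v=F$ has a solution in the completion of $C_c^\infty((0,\infty)\times\Sigma)$ for the energy $\int(\|v_t\|_2^2+Q(v))dt$. It is bounded by \eqref{DGM}, and is smooth up to $\{0\}\times\Sigma$, where it vanishes. Lemma \ref{MP}(ii), applied to $\pm(v/\xi-z_2)$, gives $v=\xi z_2$.

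{\it Step 3.} The Fourier coefficients of $v$ and $F$ with respect to $\phi_i$ satisfy
$$v_i(t)=\frac1{2\gamma_i}\int_0^\infty\big(e^{-\gamma_i|t-s|}-e^{-\gamma_i(t+s)}\big)F_i(s)ds.$$
For $\gamma_i<\gamma$, set $b_i=\gamma_i^{-1}\int_0^\infty\sinh(\gamma_is)F_i(s)ds$. Then
$$v_i(t)-b_ie^{-\gamma_it}=-\frac1{\gamma_i}\int_t^\infty\sinh(\gamma_i(s-t))F_i(s)ds=O(e^{-\gamma t}).$$
Let $\gamma_*$ be the least $\gamma_i$ exceeding $\gamma$. Minkowski's inequality gives
$$\Big(\sum_{\gamma_i>\gamma}v_i(t)^2\Big)^{1/2}\le\frac1{2\gamma_*}\int_0^\infty e^{-\gamma_*|t-s|}\|F(s)\|_2\,ds\le Ce^{-\gamma t}.$$
Thus $\tilde v=v-\sum_{\gamma_i<\gamma}b_ie^{-\gamma_it}\phi_i$ satisfies $\|\tilde v(t)\|_2\le Ce^{-\gamma t}$ and $(A-\partial_{tt})\tilde v=F$. By \eqref{DGM}, $|\tilde v|\le Ce^{-\gamma t}$ for $t\ge1$. For $t\le1$, this holds by boundedness. Finally, the function to be estimated equals $z_1+\tilde v/\xi$.
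\end{proof}

\section{Estimates near the Lateral Boundary}\label{s4}

Let $h$ be the bounded solution of $\cP h=0$ in $(0,\infty)\times\Sigma$ with $h=1$ at $t=0$. It exists by exhaustion, and $0<h\le1$. By Lemma \ref{MP}(ii), it is unique and nonincreasing in $t$. We write $h_T=h(T,\cdot)$.

\begin{lemma}\label{wh}
Let $w$ be as in Lemma \ref{apriori} and $\delta>0$. Then $|w|\le Ch(t-\delta,\theta)$ for $t\ge\delta$, with $C=C(n,\Sigma,\delta)$. Moreover,
\begin{equation}\label{Uh}
\frac U{u_V}-1\ge\epsilon_0h\ge ce^{-\gamma_1t}\psi_1\quad\text{for }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Both $w$ and $\tilde w=(1+w)^{1-q}-1$ are bounded for $t\ge\delta$, by \eqref{w0}. They satisfy $\cP w\le0$ and $\cP\tilde w\le0$. By Lemma \ref{MP}(ii), both are at most $Ch(t-\delta,\theta)$. Convexity gives $-w\le\tilde w/(q-1)$, and the first claim follows. By Lemma \ref{MP}(i), $(1+\epsilon_0(h+h^2))u_V$ is a subsolution in $V\cap B_1$, so it is at most $U$. The last inequality follows from Lemma \ref{MP}(ii), since $\psi_1$ is bounded.
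\end{proof}

\begin{lemma}\label{local}
Let $T>0$. If $z$ is smooth on $[t_0-T,t_0+T]\times\Sigma$, with $|z|\le\Lambda$ and $|\cP z|\le\Lambda h_T^{3/2}$, then $|z(t_0,\cdot)|\le4\Lambda h_T$.
\end{lemma}

\begin{proof}
Set $\Theta=\frac12[h(T+t-t_0,\theta)+h(T-t+t_0,\theta)]$. Then $\cP\Theta=0$ and $\frac12h_T\le\Theta\le1$. Also $\Theta\ge\frac12$ at $t=t_0\pm T$, and $\Theta=h_T$ at $t=t_0$. Since $\Delta_g\Theta^{3/2}\ge\frac32n\Theta^{3/2}$, the function $\eta=\Theta-\frac12\Theta^{3/2}$ satisfies
$$\cP\eta\ge\frac n4\Theta^{3/2}\ge\frac14h_T^{3/2},\qquad\frac12\Theta\le\eta\le\Theta.$$
Apply Lemma \ref{MP}(ii) to $\pm z-4\Lambda\eta$.
\end{proof}

Recall that $\Sigma$ is a {\it John domain} if there are $\theta_*\in\Sigma$ and $c>0$ such that each point of $\Sigma$ is joined to $\theta_*$ by a curve $\sigma$ in $\Sigma$ with $d(\sigma(s))\ge cs$. Here $s$ is the arc length from the given point.

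\begin{lemma}\label{john}
If $\Sigma$ is an admissible John domain, then $h_T\le C_T\psi_1$ for each $T>0$.
\end{lemma}

\begin{proof}
By \eqref{KO}, the potential of $A$ is at most $Cd^{-2}$. So $\phi_1$ satisfies a uniform Harnack inequality on the balls $B_{d(\theta)/2}(\theta)$. A John curve from $\theta$ is covered by a chain of $O(1+|\ln d(\theta)|)$ such balls. Hence $\phi_1\ge cd^L$ for some $L>0$.

Set $E_j=\{\phi_1\ge2^{-j}\}$. For small $s$, any ball of radius $s$ centered in $\Sigma$ contains a ball of radius $cs$ in $\Sigma$ on which $d\ge cs$. Thus, for large $j$ and $s_j=C2^{-j/L}$, any ball of radius $s_j$ centered in $\Sigma$ contains a ball of radius $cs_j$ inside $E_j$.

Let $v=\xi h$ and $\Phi=e^{-\gamma_1t}\phi_1$. Both are annihilated by $A-\partial_{tt}$. By \eqref{Uh} and \eqref{w0}, $v$ is bounded for $t\ge T/2$. Set
$$I_j=\Big\{|t-T|\le\frac T4\Big(1+\frac1j\Big)\Big\},\qquad\Lambda_j=\sup_{I_j\times E_j}\frac v\Phi<\infty.$$
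For $\epsilon>0$, the function $z=(v-\Lambda_j\Phi-\epsilon\xi)_+$ vanishes on $I_j\times E_j$ and near $I_j\times\partial\Sigma$. Since $A\xi>0$, its extension by zero is subharmonic in $I_j\times\Sph^{n-1}$. It is bounded independently of $j$ and $\epsilon$.

If $B_{2s_j}(X)\subset I_j\times\Sph^{n-1}$, then either $z(X)=0$ or $z$ vanishes on a ball of radius $cs_j$ in $B_{s_j}(X)$. The weak Harnack inequality gives $z(X)\le(1-c')\sup_{B_{2s_j}(X)}z$, with $c'>0$ independent of $j$. Between the endpoints of $I_j$ and $I_{j+1}$, we can iterate this about $j^{-2}s_j^{-1}$ times. Hence $z\le C\exp(-cj^{-2}2^{j/L})$ on $I_{j+1}\times\Sigma$. Letting $\epsilon\to0$ and using $\Phi\ge c2^{-j}$ on $I_{j+1}\times E_{j+1}$, we get
$$\Lambda_{j+1}\le\Lambda_j+C2^j\exp(-cj^{-2}2^{j/L}).$$
So $\{\Lambda_j\}$ is bounded. Since the sets $E_j$ exhaust $\Sigma$, the lemma follows.
\end{proof}

\section{Asymptotic Expansions}\label{s5}

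Let $\mu_1<\mu_2<\cdots$ be the distinct values of the finite nonempty sums of the $\gamma_i$, with repetitions allowed. This set is discrete and closed under addition. Hence
$$\mu_1=\gamma_1,\qquad\mu_{i+1}\le\mu_i+\mu_1,\qquad\mu_i\le i\mu_1,$$
and in particular $k_i\le i-1$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $w=u/u_V-1$. All constants below are independent of $u$. We write $f=O_-(\mu)$ if, for every $\sigma<\mu$, we have $|f|\le C_\sigma e^{-\sigma t}$ for large $t$, uniformly on $\Sigma$.

{\it Step 1.} We claim that $w=O_-(\mu_1)$. If $|w|\le Ce^{-\sigma t}$ for large $t$, then $|\cP w|\le Ce^{-2\sigma t}$. Lemma \ref{linear} then gives $|w|\le Ce^{-\gamma t}$ for every $\gamma\le2\sigma$ with $\gamma<\gamma_1$. Start from $\sigma=\beta$, by \eqref{w0}, and iterate.

{\it Step 2.} We construct polynomials $p_i$ of degree at most $k_i$. Set
$$S_m=\sum_{i=1}^me^{-\mu_it}p_i,\qquad R_m=w-S_m.$$
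Let $e^{-\mu_it}f_i$ be the sum of the terms with exponent $\mu_i$ obtained by inserting $S_{i-1}$ into the Taylor series of $N$. It is a finite combination of products of at least two factors $e^{-\mu_lt}p_l$, $l<i$. Since $k_l\le\mu_l/\mu_1-1$, we have $\deg f_i\le k_i-1$, with $f_i=0$ if $k_i=0$. We arrange that
\begin{equation}\label{ind}
\cP(e^{-\mu_it}p_i)=-e^{-\mu_it}f_i\ \ (1\le i\le m),\qquad R_m=O_-(\mu_{m+1}).
\end{equation}

For $m=0$, this is Step 1. Assume \eqref{ind} for some $m$. For large $t$,
$$|N(w)-N(S_m)|\le C(|w|+|S_m|)|R_m|=O_-(\mu_1+\mu_{m+1}).$$
Together with Taylor's formula for $N(S_m)$, this gives
\begin{equation}\label{Nw}
N(w)=\sum_{i=1}^{m+1}e^{-\mu_it}f_i+O_-(\mu_{m+2}).
\end{equation}
By Lemma \ref{formal}, there is $p$ of degree at most $k_{m+1}$ with $\cP(e^{-\mu_{m+1}t}p)=-e^{-\mu_{m+1}t}f_{m+1}$. Then $R=R_m-e^{-\mu_{m+1}t}p$ satisfies $R=O_-(\mu_{m+1})$ and $\cP R=O_-(\mu_{m+2})$. For any $\gamma\in(\mu_{m+1},\mu_{m+2})$, Lemma \ref{linear} yields
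$$R=\sum_{\gamma_i\le\mu_{m+1}}b_ie^{-\gamma_it}\psi_i+O(e^{-\gamma t}).$$
The $b_i$ do not depend on $\gamma$, and the decay of $R$ forces $b_i=0$ for $\gamma_i<\mu_{m+1}$. So $p_{m+1}=p+\sum_{\gamma_i=\mu_{m+1}}b_i\psi_i$ gives \eqref{ind} for $m+1$. By \eqref{Nw}, we also have $\cP R_{m+1}=O_-(\mu_{m+2})$. We define $c_{ij}$ by $p_i=\sum_jc_{ij}t^j$.

{\it Step 3.} Let $T=-\ln r$ and $T_1=-\ln r_1>T$. We claim that $|c_{ij}|\le Ch_T$. If this holds for all indices below $i$, then the coefficients of $f_i$ are $O(h_T^2)$. Lemma \ref{local}, applied to $e^{-\mu_it}p_i$, gives $|p_i(t_0,\cdot)|\le Ch_T$ for all $t_0\in[0,1]$. This bounds the coefficients of $p_i$.

{\it Step 4.} By Lemma \ref{wh} with $\delta=T_1-T$, we have $|w|\le Ch_T$ for $t\ge T_1$. Set $\sigma=\mu_{m+1}$, and choose $l>m$ with $\mu_{l+1}>4\sigma$. For large $t$, Step 2 gives $|R_l|+|\cP R_l|\le Ce^{-4\sigma t}$, while Step 3 gives
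$$|\cP R_l|\le N(w)+\sum_{i=1}^le^{-\mu_it}|f_i|\le Ch_T^2.$$
Interpolating, we get $|\cP R_l|\le Ch_T^{3/2}e^{-\sigma t}$. By Lemma \ref{local}, $|R_l|\le Ch_Te^{-\sigma t}$ for large $t$. On the remaining bounded range of $t\ge T_1$, this follows from the bounds on $w$ and $c_{ij}$. Adding back the terms with $m<i\le l$, we obtain
$$|R_m|\le Ch_T\,t^{k_{m+1}}e^{-\mu_{m+1}t}\quad\text{for }t\ge T_1.$$
Finally, $\epsilon_0h_T\le\omega_r\le C\xi^{-1}$, by \eqref{Uh} and by \eqref{w0} for $u=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
With $T=-\ln r$, Lemmas \ref{wh} and \ref{john} give
$$c\psi_1\le\omega_r\le Ch_{T/2}\le C\psi_1.$$
The two-sided estimate follows from \eqref{Uh} and from \eqref{exp} with $m=0$, $r_1=1/2$, and $r=3/4$. If $\psi_1\le Cd^\tau$, then \eqref{exp} implies \eqref{HJS}. The converse follows from the lower bound for $U$.
\end{proof}

\section{Optimal Exponents}\label{s6}

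In this section, we write $\mu_1(V)$ to show the dependence on the cone, and we call a cone admissible if its spherical domain is. The first lemma converts the rate at the vertex of a model cone into a rate at $\partial\Sigma$.

\begin{lemma}\label{model}
Let $V'$ be an admissible cone and $\Sigma\subsetneq\Sph^{n-1}$ be any domain. Suppose there is $\delta>0$ such that, for each $\theta_0\in\partial\Sigma$, some congruent copy $W$ of $V'$ with vertex $\theta_0$ contains $V\cap\bar B_\delta(\theta_0)$. Then $\xi\ge cd^{-\beta}$, and $\omega_r\le C_rd^{\mu_1(V')}$ for every $r\in(0,1)$.
\end{lemma}

\begin{proof}
We may decrease $\delta$ so that $B=B_\delta(\theta_0)\subset B_{1/r}$. Set
$$\Omega=W\cup(\R^n\setminus\bar B),\qquad\underline u=u_\Omega,\qquad\bar u=u_{W\cap B}.$$
Then $V\subset\Omega$ and $\Omega\cap B=W\cap B$. By monotonicity and \eqref{sub},
\begin{equation}\label{chain}
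\underline u\le u_W\le\bar u\le\underline u+u_B\ \text{ in }W\cap B,\qquad\underline u\le u_V\ \text{ in }V.
\end{equation}
Hence $u_V\ge u_W-C\ge c|x-\theta_0|^{-\beta}-C$ in $V\cap B_{\delta/2}(\theta_0)$. Taking $\theta_0$ nearest to $\theta$, we conclude that $\xi\ge cd^{-\beta}$.

By \eqref{chain}, $\underline u$ and $\bar u$ satisfy \eqref{cbc} and \eqref{H} for the cone $W$ truncated by $B$. Theorem \ref{main1} with $m=0$ gives
\begin{equation}\label{diff}
0\le\bar u-\underline u\le C|x-\theta_0|^{\mu_1(V')}u_W\quad\text{in }W\cap B_{\delta/2}(\theta_0),
\end{equation}
with $C$ independent of $\theta_0$.

Consider $z=u_V+\bar u-\underline u$ in $V\cap B$. Since $u_V\ge\underline u$ and $\bar u\ge\underline u$, convexity gives $u_V^q+\bar u^q-\underline u^q\le z^q$. So $z$ is a supersolution. Also $z\ge u_V$ and $z\ge\bar u\ge u_B$, so $z\ge\frac12u_{V\cap B}$ by \eqref{sub}. Lemma \ref{MP}(iii), with both open sets equal to $V\cap B$, yields $z\ge u_{V\cap B}\ge u_{V\cap B_{1/r}}$. By scaling,
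$$\omega_r(\theta)=\frac{u_{V\cap B_{1/r}}(\theta)}{u_V(\theta)}-1\le\frac{(\bar u-\underline u)(\theta)}{u_V(\theta)}\quad\text{for }\theta\in\Sigma\cap B.$$
For $d(\theta)<\delta/2$, take $\theta_0$ nearest to $\theta$, and use \eqref{diff} and $u_W(\theta)\le Cu_V(\theta)$. For other $\theta$, it suffices that $\omega_r$ is bounded.
\end{proof}

\begin{lemma}\label{sharp}
Let $V$ be an admissible cone.

$\mathrm{(i)}$ Suppose $\Psi=|x|^\mu\psi(\theta)$ solves $\cP\Psi=0$, with $\mu>0$ and $\psi$ positive and bounded. Then $\mu=\mu_1(V)$.

$\mathrm{(ii)}$ Suppose $V$ is invariant under translations along $e_1$, and $\tau>\mu_1(V)$. Then $d^{-\tau}\omega_r$ is unbounded for every $r\in(0,1)$.
\end{lemma}

\begin{proof}
(i) Lemma \ref{linear} with $\gamma>\mu$ shows that $\xi\psi$ is an eigenfunction of $A$ with eigenvalue $\mu^2$. Being positive, it is not orthogonal to $\phi_1$.

(ii) Let $\Psi=|x|^{\mu_1}\psi_1(\theta)$. The translate $\Psi(x-re_1)$ is annihilated by $\cP$ and is bounded in $V\cap B_1$. By Lemma \ref{MP}(ii) and \eqref{Uh}, it is at most $C(U/u_V-1)$. Choose $e\in\Sigma$ orthogonal to $e_1$, and set $\theta_s=e_1\cos s+e\sin s\in\Sigma$ for small $s>0$. Then $d(\theta_s)\le s$, because $e_1\in\partial\Sigma$, and the direction of $\theta_s-e_1$ tends to $e$. Hence $\omega_r(\theta_s)\ge c\Psi(\theta_s-e_1)\ge cs^{\mu_1}$.
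\end{proof}

Let $\Pi$ be a $k$-dimensional subspace of $\R^n$. By symmetry and scaling, $u_{\R^n\setminus\Pi}=b\operatorname{dist}(x,\Pi)^{-\beta}$, where $b$ is the largest nonnegative root of
\begin{equation}\label{plane}
ab^q=\beta(k-\beta)b.
\end{equation}
Thus $b>0$ if and only if $k>\beta$.

Write $x=(x_1,x'',x_n)$ with $x''\in\R^{n-2}$, and $y=(x'',x_n)$. For $M>0$, set
$$V_M=\{x_n>-M|x''|\},\qquad V_\infty=\R^n\setminus\{x''=0,\ x_n\le0\}.$$
Each $V_M$ is a cone over a Lipschitz domain, and is admissible by comparison with exterior balls. As $M\to\infty$, these cones increase to $V_\infty$, the complement of a two-dimensional half-plane.

\begin{lemma}\label{slit}
For $3\le n\le5$, the cone $V_\infty$ is admissible and $\mu_1(V_\infty)=2$.
\end{lemma}

\begin{proof}
Let $u=u_{V_\infty}$ and $\Pi=\{x''=0\}$. The function $u$ depends only on $y$ and is homogeneous of degree $-\beta$. Let $B$ be a small ball centered at a point of $\Pi$ with $x_n<0$. By \eqref{sub}, $u_{\R^n\setminus\Pi}\le u+u_B$ in $B\setminus\Pi$. Since $\beta<2$, \eqref{plane} shows that $u$ blows up at that point. So $u>0$, and $u\ge c|y|^{-\beta}$ by homogeneity. Hence $V_\infty$ is admissible.

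For $s>0$, we have $V_\infty+se_n\subset V_\infty$, so $\partial_nu\le0$. Moreover $\partial_nu\not\equiv0$, since $u$ blows up on only half of $\Pi$. Differentiating \eqref{eq}, we find that $z=-\partial_nu/u$ solves $\cP z=0$. By the strong maximum principle, $z>0$. Write $z=|y|^{-1}\zeta(y/|y|)$.

We claim that $\zeta$ is bounded. If $x_n\ge0$, the distance to $\partial V_\infty$ is $|y|$, and \eqref{KO} gives $|y|z\le C$. If $x_n<0$, the distance is $|x''|$, so $|x''||\nabla u|\le Cu$. Euler's identity $x_n\partial_nu=-\beta u-x''\cdot\nabla_{x''}u$ then gives $|x_n|z\le C$ as well. This proves the claim.

On functions of $y\in\R^{n-1}$, the radial part of $\Delta+2\nabla\ln u\cdot\nabla$ is
$$\partial_\varrho^2+\frac{n-2-2\beta}\varrho\,\partial_\varrho=\partial_\varrho^2,\qquad\varrho=|y|.$$
So the equation $\cP(\varrho^\mu\zeta)=0$ depends on $\mu$ only through $\mu(\mu-1)$. It holds for $\mu=-1$, and therefore for $\mu=2$. Apply Lemma \ref{sharp}(i) to $\Psi=|y|^2\zeta(y/|y|)$.
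\end{proof}

\begin{lemma}\label{limit}
For every $n\ge3$ and $M>0$, we have $\mu_1(V_M)>\max\{2,\beta\}$. Moreover, $\mu_1(V_M)\to\max\{2,\beta\}$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $Q_M$ and $Q_\infty$ be the forms $Q$ associated with $V_M$ and $V_\infty$. The functions $u_{V_M}$ decrease locally uniformly to a solution in $V_\infty$ that is at least $u_{V_\infty}$, hence equal to it. So $Q_M(\phi)\to Q_\infty(\phi)$ for each $\phi\in C_c^\infty(V_\infty\cap\Sph^{n-1})$. Therefore
$$\limsup_{M\to\infty}\mu_1(V_M)^2\le\lambda:=\inf_{\|\phi\|_2=1}Q_\infty(\phi),$$
with the infimum taken over such $\phi$.

If $n\le5$, then $\lambda=4$ by Lemma \ref{slit}. The first eigenfunction for $V_M$, extended by zero, lies in the domain of $Q_\infty$, and $Q_\infty\le Q_M$ on it. It vanishes on an open set, so it does not minimize $Q_\infty$. Hence $\mu_1(V_M)>2$.

If $n\ge6$, then $\beta\ge2$, and $u_{V_\infty}=0$ by \eqref{plane} and monotonicity. An arc of a great circle has zero $H^1$-capacity in $\Sph^{n-1}$, so $\lambda=\beta^2$. Finally, $\mu_1(V_M)>\beta$ by Section \ref{s3}.
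\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) A Lipschitz domain satisfies a uniform exterior cone condition. Consider it in the central projection onto the tangent plane at $\theta_0\in\partial\Sigma$. It says that, for some $M$ and $\delta$ independent of $\theta_0$, the set $V\cap\bar B_\delta(\theta_0)$ lies in a rotated copy of $V_M$ with edge $\R\theta_0$. By Lemma \ref{model}, $\Sigma$ is admissible and $\omega_r\le Cd^\tau$ with $\tau=\mu_1(V_M)$. This $\tau$ satisfies \eqref{tau}, by Lemma \ref{limit}.

Next, let $u$ solve \eqref{ceq}-\eqref{cbc}, and let $B\subset B_1\setminus\{0\}$ be a ball centered at $x_0\in\partial V$. For $x\in V$ near $x_0$, set $s=\operatorname{dist}(x,\partial V)$. There is a closed ball $\bar B_{cs}(x_1)$ disjoint from $\bar V$, with $|x-x_1|\le Cs$. By comparison, $v_{cs}(\cdot-x_1)\le u+u_B$ in $V\cap B$. So $u(x)\ge c's^{-\beta}-C$, and \eqref{H} follows from \eqref{KO}. Theorem \ref{main1} now gives \eqref{HJS}.

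For the converse, let $\tau$ satisfy \eqref{tau}. By Lemma \ref{limit}, $\mu_1(V_M)<\tau$ for large $M$. Apply Lemma \ref{sharp}(ii) to $V_M$.

(ii) Let $V'=\R^3\setminus\R e_1$. By \eqref{plane}, $u_{V'}=(3\varrho^2)^{-1/4}$ with $\varrho=|y|$, so $V'$ is admissible. A direct computation gives
$$\cP\varrho^\mu=3(1+\mu-\mu^2)\varrho^\mu.$$
By Lemma \ref{sharp}(i), $\mu_1(V')=\frac{1+\sqrt5}2$. For any $\Sigma\subsetneq\Sph^2$ and $\theta_0\in\partial\Sigma$, the set $V\cap\bar B_{1/2}(\theta_0)$ avoids the line $\R\theta_0$. So Lemma \ref{model} and Theorem \ref{main1} give the first assertion, and Lemma \ref{sharp}(ii) gives the second.
\end{proof}

Lemma \ref{model} with $V'=V_\infty$ also gives $\tau=2$ under a much weaker assumption when $n\le5$. It suffices that each point of $\partial\Sigma$ be an endpoint of a geodesic arc of fixed length in $\Sph^{n-1}\setminus\Sigma$. By Lemma \ref{sharp}(ii), this exponent is sharp for $V_\infty$.

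\section{Complete Solutions}\label{s7}

\begin{proof}[Proof of Theorem \ref{main4}$\mathrm{(i)}$]
By assumption and \eqref{KO}, $u_V\asymp\operatorname{dist}(x,\partial V)^{-\beta}$. Since $u+1$ is a supersolution, $\varphi=(u+1)/u_V$ satisfies $\Delta_g\varphi\le a(\varphi^q-\varphi)$. Fix $x_0\in\partial V\cap B_1$, and $\delta>0$ with $B_{2\delta}(x_0)\subset B_1$.

Let $x\in V\cap B_\delta(x_0)$, $s=\operatorname{dist}(x,\partial V)$, and $B=B_{s/2}(x)$. By \eqref{KO}, $\varphi\le C\varphi(x)$ in $B$. If $\varphi(x)$ is less than a fixed small constant, then $\Delta_g\varphi\le-\frac a2\varphi$ in $B$. In that case, $\varphi\ge\varphi_*:=\min_{\partial B}\varphi$ in $B$. The function $\eta=\frac14-s^{-2}|\cdot-x|^2$ vanishes on $\partial B$, and $|\Delta_g\eta|\le C$ by \eqref{KO}. Comparison gives $\varphi\ge\varphi_*(1+c\eta)$ in $B$. So there is $x'\in\partial B$ with
$$\varphi(x')\le(1+c/4)^{-1}\varphi(x).$$
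The segment from $x$ to $x'$ has length at most $C\varphi(x)^{1/\beta}$ in the metric $(u+1)^{2/\beta}|dx|^2$. This metric dominates both $|dx|^2$ and $u^{2/\beta}|dx|^2$.

Suppose $\liminf_{x\to x_0}\varphi=0$. Start at a point of $V\cap B_{\delta/2}(x_0)$ where $\varphi$ is sufficiently small, and repeat the construction. The resulting polygonal path stays in $B_\delta(x_0)$ and has finite length in both metrics. Each step equals half the distance to $\partial V$, so the path converges to a point of $\partial V\cap B_1$. This contradicts completeness. Hence $\liminf_{x\to x_0}\varphi>0$. Since $u_V\to\infty$ at $x_0$, both \eqref{cbc} and \eqref{H} follow. The assertion for $n=3$ follows from Theorem \ref{main3}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}$\mathrm{(ii)}$]
Let $G$ be the Green operator of $-\Delta_\theta+\beta^2$ on $\Sph^{n-1}$. We choose a compact set $K$ and a probability measure $\nu$ on it, and set $\Sigma=\Sph^{n-1}\setminus K$ and $Z=G\nu$. We arrange that
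\begin{equation}\label{GZ}
Z\to\infty\ \text{ at }K,\qquad G(Z^q)\le CZ\ \text{ in }\Sigma.
\end{equation}

{\it Step 1.} For $n=3$, let $K$ be a point. Then $Z$ has a logarithmic singularity, $G(Z^q)$ is bounded, and \eqref{GZ} holds.

For $n\ge4$, set $m_j=2^{-j(\beta-1)}(j+1)^{-\beta}$, so that $1\le m_j/m_{j+1}\le2^{n-3}$. Start with the unit cube in $\R^{n-3}$. Suppose $N_j$ dyadic cubes of side $2^{-j}$ have been kept. If $N_jm_{j+1}\ge1$, keep one child of each; otherwise keep all $2^{n-3}$ children. By induction, $1\le N_jm_j\le2^{n-3}$. Give mass $1/N_j$ to each cube kept at step $j$. Transfer the limit set and measure to a great $(n-3)$-sphere by a bi-Lipschitz map. We obtain $K$ and $\nu$ such that $\Sigma$ is connected and
$$\nu(B_{2^{-j}}(\theta_0))\asymp m_j\quad\text{for }\theta_0\in K,\ j\ge0.$$

{\it Step 2.} We verify \eqref{GZ} for $n\ge4$. The kernel of $G$ is comparable to $|\theta-\theta'|^{3-n}$. Where $d\asymp2^{-j}$, we thus have
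\begin{equation}\label{Z}
Z\asymp\sum_{i\le j}2^{i(n-3)}m_i\asymp2^{j\beta}(j+1)^{-\beta}.
\end{equation}
For $\theta_0\in K$ and $j\ge i$, the part of $B_{2^{-i}}(\theta_0)$ where $d\le2^{-j}$ has volume at most $C(m_i/m_j)2^{-j(n-1)}$. Since $\beta q=\beta+2$ and $2\beta=n-2$,
\begin{align*}
\int_{B_{2^{-i}}(\theta_0)}Z^q&\le C\sum_{j\ge i}\frac{m_i}{m_j}2^{-j(n-1)}2^{j(\beta+2)}(j+1)^{-\beta-2}\\
&=Cm_i\sum_{j\ge i}(j+1)^{-2}\le Cm_i.
\end{align*}
Now let $d=d(\theta)\asymp2^{-j}$. The ball $B_{d/2}(\theta)$ contributes at most $Cd^2Z(\theta)^q\le CZ(\theta)$ to $G(Z^q)(\theta)$. Its complement contributes at most $C\sum_{i\le j}2^{i(n-3)}m_i\le CZ(\theta)$. This proves \eqref{GZ}.

{\it Step 3.} For small $\epsilon>0$, the function $\epsilon Z-a\epsilon^qG(Z^q)$ lies between $\frac12\epsilon Z$ and $\epsilon Z$. It is a subsolution of
$$\Delta_\theta\zeta-\beta^2\zeta=a\zeta^q\quad\text{in }\Sigma,$$
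and $\epsilon Z$ is a supersolution. So there is a solution $\zeta_\epsilon$ with $\frac12\epsilon Z\le\zeta_\epsilon\le\epsilon Z$. Then $|x|^{-\beta}\zeta_\epsilon$ solves \eqref{eq}-\eqref{bc} in $V$. In particular, $\zeta_\epsilon\le\xi$, and $\Sigma$ is admissible. The solution $u=|x|^{-\beta}\zeta_{\epsilon/4}$ satisfies $u\le\frac12|x|^{-\beta}\zeta_\epsilon\le\frac12u_V$.

Its metric is $\zeta_{\epsilon/4}^{2/\beta}(dt^2+d\theta^2)$. For $n\ge4$, \eqref{Z} gives
$$\zeta_{\epsilon/4}^{1/\beta}\ge\frac c{d\ln(10/d)}.$$
The right-hand side is bounded below and is not integrable at $d=0$. So $u$ is complete.
\end{proof}

For $n\ge4$, the solutions $|x|^{-\beta}\zeta_{4^{-j}\epsilon}$ are distinct and complete on all of $V$. Thus this cone carries infinitely many complete conformal metrics of scalar curvature $-n(n-1)$.

\end{document}
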